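\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LE}{\mathcal{L}^{E}}
\newcommand{\LB}{\mathcal{L}^{bend}}
\newcommand{\FG}{\mathcal{F}_{\Gamma}}
\newcommand{\I}{\mathcal{I}_0}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Bending Immunity of Valley-Hall Interface Modes]{A Short Proof of the Bending Immunity of Valley-Hall Interface Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Qiu proved that a valley-Hall interface bent by $\frac{2\pi}{3}$ carries exactly two propagating modes and no corner-localized mode, apart from finitely many frequencies at which corner-localized modes have finite multiplicity. We give a short proof of their theorem that uses no Green function and no layer potential. Two overlapping sectors, in each of which the interface is straight, yield an a priori estimate in an exponentially weighted space. The propagating modes follow from this estimate by duality, and the finiteness of the exceptional set on compact intervals follows by orthogonality. An appendix treats non-closed intervals. The proof also shows that both propagating modes persist at the exceptional frequencies.
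\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Breaking the inversion symmetry of a honeycomb medium opens a spectral gap at its Dirac points. If two media perturbed with opposite signs meet along a line, the line guides waves at frequencies in this gap. This is the valley-Hall effect. The guided waves come in counter-propagating pairs, so no net topological index forces them to survive when the line is bent.

Ammari and Qiu \cite[Theorem 2.8]{AQ} showed that they do survive a bend of angle $\frac{2\pi}{3}$. Their proof matches the fields on the two sides of the bisector of the corner through boundary integral equations. It requires a limiting absorption principle, pointwise bounds on the out-going Green function, and its analytic continuation in the frequency. It also requires a Fredholm theory for layer potentials on an unbounded line, built on a pseudodifferential parametrix. The aim of this paper is to prove the same theorem without these tools.

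\subsection{Summary of Results}

Let $\I$ be an interval of frequencies at which the straight interface carries one right-going and one left-going mode. Theorem \ref{thm_main} states that:
\begin{itemize}
\item[(i)] the bent interface carries two independent propagating modes at every frequency in $\I$;
\item[(ii)] their far-field amplitudes are given by three numbers of modulus one;
\item[(iii)] outside a finite set of frequencies there are no other modes;
\item[(iv)] on this finite set, the corner-localized modes have finite multiplicity.
\end{itemize}
The proof rests on one estimate for the bent-interface operator $\LB$, in spaces $X$ and $Y$ of functions that decay exponentially along both arms:
\[
\|w\|_X\le C\|(\LB-\lambda)w\|_Y\quad\text{for $w$ orthogonal to the corner-localized modes at $\lambda$.}
\]
It shows that $\LB-\lambda$ has closed range. Green's formula then says that \textbf{the space of far-field amplitudes is its own orthogonal complement for the energy flux}, which gives (i) and (ii). Applied to a corner-localized mode at a nearby frequency, the same estimate shows that this mode is zero.

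\subsection{Relation to Previous Results}

The theorem is due to Ammari and Qiu. We also take from \cite{AQ} the geometric setup, the reflection in the bisector, and the use of the energy flux to determine the moduli of the amplitudes. No result of \cite{AQ} is used in the proof.

The method is adapted from the theory of elliptic problems in domains with cylindrical or periodic ends. The use of exponential weights, with a contour shift in the Floquet transform, goes back to Nazarov \cite{N82}; see also \cite{NP}. Counting waves by duality and a flux form is standard in that theory \cite{NP,Melrose,N14}, as is the relation between flux and group velocity \cite{FJ}. For waveguides in a doubly periodic medium, Cardone, Nazarov and Taskinen \cite{CNT} described the essential spectrum, including that of broken guides. The work closest to ours in method is that of Cardone, Durante and Nazarov \cite{CDN}. They obtained asymptotics, radiation conditions and a Fredholm theory for a semi-infinite guide in a perforated plane, at frequencies below the bulk spectrum.

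More recently, Drouot \cite{Drouot} constructed reflectionless edge states for Dirac operators with a bent domain wall. He glues the resolvents of two straight models by a partition of unity, continues the result meromorphically, and uses conservation of current. We also glue two straight models, but only at the level of an estimate.

Our contribution is to show that these ideas give the whole theorem of \cite{AQ} in a few pages. What keeps the argument short is the use of conical cut-offs. Their commutators with the operator are compact, so no decay estimate transverse to the interface is needed.

\subsection{Outline of Paper}

\begin{itemize}
\item Section \ref{sec_setup} gives the setup and the theorem.
\item Section \ref{sec_proof} deduces the theorem, for compact $\I$, from a flux identity, a far-field expansion and the weighted estimate. Section \ref{sec_discussion} comments on the argument.
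\item Sections \ref{sec_straight}, \ref{sec_expansion} and \ref{sec_estimate} prove these three ingredients.
\item The appendix shows that the exceptional set stays finite when $\I$ is not closed. The statement in \cite{AQ} allows this case, although the covering argument in \cite[Section 6.2]{AQ} treats $\I$ as compact.
\end{itemize}

\subsection{Notation}

\subsubsection{Geometry}
\begin{itemize}
\item $\bm e_1:=(1,0)^\top$, $\bm e_2:=(-\frac12,\frac{\sqrt3}{2})^\top$ and $\Lambda:=\Z\bm e_1\oplus\Z\bm e_2$.
\item $s(\bm x):=x_1-\sqrt3x_2$, so that $s(\bm x+\bm e_1)=s(\bm x)+1$, and $\nu:=\nabla s/|\nabla s|$.
\item $\Gamma:=\{s=0\}$, $\Omega_L:=\{s<0\}$, $\Omega_R:=\{s>0\}$ and $S_n:=\{n<s<n+1\}$. The strip $S_0$ is a fundamental domain of the cylinder $\mathcal C:=\R^2/\Z\bm e_1$.
\end{itemize}

\subsubsection{Symmetry operations}
\begin{itemize}
\item $R$ is the counterclockwise rotation by $\frac{2\pi}{3}$, and $F(x_1,x_2):=(-x_1,x_2)$. The product $F_\Gamma:=FR$ is the reflection in $\Gamma$, so $s\circ F_\Gamma=-s$.
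\item $\mathcal Ru:=u\circ R$, $\mathcal Fu:=u\circ F$ and $\FG u:=u\circ F_\Gamma=\mathcal R\mathcal Fu$.
\end{itemize}

\subsubsection{Function spaces and brackets}
\begin{itemize}
\item Spaces are over $\R^2$ unless a domain is shown, and $\langle f,g\rangle:=\int f\overline g$.
\item For a positive weight $\rho$, the space $\rho H^k$ has the norm $\|\rho^{-1}u\|_{H^k}$.
\end{itemize}

\section{Setup and Main Results}\label{sec_setup}

\begin{assumption}\label{asmp_coef}
The functions $a,b\in C^\infty(\R^2;\R)$ are $\Lambda$-periodic and invariant under $R$ and $F$, and $b=0$ on a strip $\{|x_2|<l\}$. The constant $\delta$ satisfies $a\pm\delta b>0$.
\end{assumption}

The straight- and bent-interface operators are $\LE:=-\nabla\cdot a^E\nabla$ and $\LB:=-\nabla\cdot a^{bend}\nabla$, where
\[
a^E:=\begin{cases}a-\delta b,&x_2<0,\\ a+\delta b,&\text{otherwise},\end{cases}
\qquad
a^{bend}:=\begin{cases}a-\delta b,&0>x_2>\sqrt3x_1,\\ a+\delta b,&\text{otherwise}.\end{cases}
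\]
By rotation invariance, $b$ vanishes near both arms of the bent interface. Hence both coefficients are smooth with bounded derivatives, and both operators are self-adjoint with domain $H^2$. The wedge $0>x_2>\sqrt3x_1$ is $\{\pi<\arg\bm x<\frac{4\pi}3\}$, and $\Gamma$ bisects it. Therefore
\begin{equation}\label{eq_geometry}
\begin{gathered}
\mathcal Fa^E=a^E,\qquad \FG a^{bend}=a^{bend},\\
a^{bend}=a^E\quad\text{in the sector }\Sigma:=\{0<\arg\bm x<\tfrac{4\pi}{3}\}\supset\Omega_L .
\end{gathered}
\end{equation}
The Floquet fibers of $\LE$ are
\[
\LE_\kappa:=e^{-i\kappa s}\LE e^{i\kappa s}:H^2(\mathcal C)\to L^2(\mathcal C),\qquad\kappa\in\C .
\]
They are polynomial in $\kappa$, self-adjoint for real $\kappa$, and satisfy $\LE_{\kappa+2\pi}=e^{-2\pi is}\LE_\kappa e^{2\pi is}$. If $\phi\in\ker(\LE_\kappa-\lambda)$, we call $e^{i\kappa s}\phi$ a \emph{Bloch wave} with frequency $\lambda$ and momentum $\kappa$.

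We use the Rellich--Kato theorem in the following form \cite[Sections II.6, VII.1 and VII.3]{Kato}. Let $\kappa_0\in\R$, and let $\lambda_0$ be an isolated eigenvalue of $\LE_{\kappa_0}$ of finite multiplicity $m$. Near $\kappa_0$ there are holomorphic eigenpairs $(\mu_k(\kappa),\phi_k(\kappa))\in\C\times H^2(\mathcal C)$ of $\LE_\kappa$, $1\le k\le m$, with $\mu_k(\kappa_0)=\lambda_0$. For real $\kappa$, the $\mu_k$ are real and the $\phi_k$ are orthonormal. For $(\kappa,\lambda)$ near $(\kappa_0,\lambda_0)$,
\begin{equation}\label{eq_kato}
(\LE_\kappa-\lambda)^{-1}=\sum_{k=1}^m\frac{\langle\,\cdot\,,\phi_k(\overline\kappa)\rangle_{L^2(\mathcal C)}\,\phi_k(\kappa)}{\mu_k(\kappa)-\lambda}+\text{a holomorphic term}
\end{equation}
whenever no denominator vanishes.

\begin{assumption}[Straight-interface modes]\label{asmp_modes}
$\I$ is a bounded interval. For each $\lambda\in\I$ there are, modulo $2\pi$, exactly two real momenta $\kappa=\kappa^\pm(\lambda)$ with $\lambda\in\Spec(\LE_\kappa)$. At both of them $\lambda$ is a simple isolated eigenvalue, and its branch $\lambda^E(\kappa)$ satisfies $\pm\partial_\kappa\lambda^E(\kappa^\pm(\lambda))>0$.
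\end{assumption}

We write $u^E_\pm$ for the corresponding Bloch waves, normalized in $L^2(S_0)$. The next assumption is used only in the appendix.

\begin{assumption}\label{asmp_end}
The closure of $\I$ does not meet the spectra of the bulk operators $-\nabla\cdot(a\pm\delta b)\nabla$. There is $d_*>0$ such that each $\lambda\in\I$ lies at distance at least $d_*$ from the rest of $\Spec(\LE_{\kappa^+(\lambda)})$.
\end{assumption}

\begin{remark}
These assumptions are part of the setting of \cite[Theorem 2.8]{AQ}. Assumption \ref{asmp_coef} is contained in Assumptions 2.1 and 2.4 there, with $\delta$ small. Assumption \ref{asmp_modes} is the description of the straight interface from which that theorem starts, and which defines the modes $u^E_\pm$ in its statement; see \cite[Theorem 2.6, the list following it, and Section 6.1]{AQ}. Assumption \ref{asmp_end} consists of the bulk gap \cite[Proposition 2.5]{AQ}, taken with a slightly larger value of the free constant $c_0<1$, and of \cite[Assumption 2.7(ii)]{AQ}. The Dirac point and the no-fold condition serve only to produce this setting.
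\end{remark}

A \emph{bent-interface mode} at $\lambda\in\I$ is a solution $u\in H^2_{loc}$ of $(\LB-\lambda)u=0$ of the form
\begin{equation}\label{eq_mode}
u=\begin{cases}
r^Lu_+^E+\ell^Lu_-^E+w^{evan}&\text{in }\Omega_L,\\
r^R\mathcal Ru_+^E+\ell^R\mathcal Ru_-^E+w^{evan}&\text{in }\Omega_R,
\end{cases}
\end{equation}
where $\|w^{evan}\|_{H^1(S_n)}\le Ce^{-c|n|}$ for some $C,c>0$ and all $n\in\Z$. After decreasing $c$, one may take $C=1$ for large $|n|$. Since $S_n=S_0+n\bm e_1=S_0-n(\bm e_1+\bm e_2)$, these are the strips used in \cite{AQ} on both arms. The mode is \emph{corner-localized} if its profile $(r^L,\ell^L,r^R,\ell^R)$ is zero.

\begin{theorem}[Bent-interface modes]\label{thm_main}
Let Assumptions \ref{asmp_coef} and \ref{asmp_modes} hold. If $\I$ is not closed, let Assumption \ref{asmp_end} hold as well. Then the set $\I^{exc}$ of $L^2$-eigenvalues of $\LB$ in $\I$ is finite, and the following statements hold.
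\begin{itemize}
\item[(i)] At every $\lambda\in\I$ there are two linearly independent bent-interface modes $u_1^{bend}$ and $u_2^{bend}$.
\item[(ii)] Their profiles are, respectively,
\[
(1,\beta^o,-\beta\beta^o,-\beta^{-1})\qquad\text{and}\qquad(1,\beta^e,\beta\beta^e,\beta^{-1}),
\]
where $\beta,\beta^o,\beta^e$ depend on $\lambda$ and have modulus one.
\item[(iii)] If $\lambda\in\I\setminus\I^{exc}$, every bent-interface mode is a linear combination of $u_1^{bend}$ and $u_2^{bend}$. In particular, no nonzero mode is corner-localized.
\item[(iv)] If $\lambda\in\I^{exc}$, the corner-localized modes form a finite-dimensional space.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.8]{AQ}, where (i) and (ii) are asserted outside the exceptional set.

\section{Bending Immunity: Main Structure of Proof}\label{sec_proof}

\subsection{Weighted-Space Formulation}

For $\eta>0$ and $\lambda\in\R$, set
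\begin{gather*}
\omega:=\cosh(\eta s),\qquad X:=\omega^{-1}H^2,\qquad Y:=\omega^{-1}L^2,\\
\mathcal E(\lambda):=\{u\in\omega L^2:(\LB-\lambda)u=0\},\qquad \mathcal N(\lambda):=\mathcal E(\lambda)\cap X .
\end{gather*}
The equation is meant in distributions. Interior elliptic estimates on unit balls, summed with the weight, give $\mathcal E(\lambda)\subset\omega H^2$.

Let $\mathcal W(\lambda)$ be the span of the Bloch waves with frequency $\lambda$ and $|\Im\kappa|<\eta$. Fix a smooth function $\theta$ of $s$ that equals $1$ for $s\le-1$ and $0$ for $s\ge0$. We place waves $g_1,g_2\in\mathcal W(\lambda)$ on the two arms by setting
\[
U[g_1,g_2]:=\theta g_1+\FG(\theta g_2).
\]
By \eqref{eq_geometry},
\begin{equation}\label{eq_source}
(\LB-\lambda)U[g_1,g_2]=[\LE,\theta]g_1+\FG[\LE,\theta]g_2 .
\end{equation}
This is an $L^2$ function supported in $\{|s|\le1\}$, so it belongs to $Y$.

We call $\eta$ \emph{admissible} for $\lambda$ if $\LE_\kappa-\lambda$ is invertible whenever $|\Im\kappa|=\eta$. We call it \emph{regular} for $\lambda$ if, in addition, $(\LE_\kappa-\lambda)^{-1}$ is meromorphic in $|\Im\kappa|<\eta$ with only simple poles.

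\begin{lemma}\label{lem_weight}
For each $\lambda_0\in\I$ there is $\eta>0$ such that, for all $\lambda\in\I$ near $\lambda_0$, the number $\eta$ is regular and $\mathcal W(\lambda)=\operatorname{span}\{u_+^E,u_-^E\}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq_kato} at $\kappa^\pm(\lambda_0)$, where $m=1$ and $\mu_1'\neq0$. We obtain two open discs, in each of which the only singularity of $(\LE_\kappa-\lambda)^{-1}$ is a simple pole, for all real $\lambda$ near $\lambda_0$. These poles are real because $\mu_1$ is real and monotone on the real axis, so they are $\kappa^\pm(\lambda)$. Modulo $2\pi$, the real momenta outside the discs form a compact set on which $\LE_\kappa-\lambda_0$ is invertible. By a Neumann series, $\LE_\kappa-\lambda$ is invertible on a fixed complex neighborhood of this set for $\lambda$ near $\lambda_0$. This neighborhood and the discs cover a strip $|\Im\kappa|\le\eta$ modulo $2\pi$.
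\end{proof}

We now state the three ingredients, which are proved in Sections \ref{sec_straight}--\ref{sec_estimate}. The first concerns the energy flux
\[
\mathfrak a_t(u,v):=\int_{\{s=t\}}a^E\big(\overline v\,\partial_\nu u-u\,\partial_\nu\overline v\big).
\]

\begin{proposition}[Flux and symmetry]\label{prop_flux}
Let $\lambda\in\I$ and $v_g:=\partial_\kappa\lambda^E(\kappa^+(\lambda))>0$. For all $t\in\R$,
\[
\mathfrak a_t(u_\pm^E,u_\pm^E)=\pm iv_g,\qquad \mathfrak a_t(u_\pm^E,u_\mp^E)=0 .
\]
Moreover, $\FG u_-^E=\beta\mathcal Ru_+^E$ and $\FG u_+^E=\beta^{-1}\mathcal Ru_-^E$ for some $\beta$ with $|\beta|=1$.
\end{proposition}

\begin{proposition}[Far-field expansion]\label{prop_expansion}
Let $\eta$ be regular for $\lambda$. Every $u\in\mathcal E(\lambda)$ has a unique decomposition
\[
u=U[g_1,g_2]+w,\qquad g_1,g_2\in\mathcal W(\lambda),\quad w\in X .
\]
We have $u\in L^2$ if and only if $g_1$ and $g_2$ involve only momenta with $\Im\kappa<0$.
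\end{proposition}

\begin{proposition}[Weighted estimate]\label{prop_estimate}
Let $\eta$ be admissible for $\lambda$. Then $\dim\mathcal N(\lambda)<\infty$, and there is $C>0$ such that
\begin{equation}\label{eq_estimate}
\|w\|_X\le C\|(\LB-\lambda)w\|_Y
\end{equation}
for all $w\in X$ that are $L^2$-orthogonal to $\mathcal N(\lambda)$. In particular, $(\LB-\lambda)X$ is closed in $Y$.
\end{proposition}

\subsection{The Space of Far-field Amplitudes}

Fix $\lambda\in\I$, and take $\eta$ from Lemma \ref{lem_weight}. For $p,q\in\C^2$, write
\[
U_{p,q}:=U[\,p_1u_+^E+q_1u_-^E,\ p_2u_+^E+q_2u_-^E\,].
\]
Thus $p$ lists the amplitudes coming into the corner, and $q$ those going out. By Proposition \ref{prop_expansion}, each $u\in\mathcal E(\lambda)$ lies in $U_{p,q}+X$ for exactly one pair $(p,q)$. Let $\mathcal A\subset\C^4$ be the space of pairs that occur.

\begin{proposition}\label{prop_unitary}
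There is a unitary $2\times2$ matrix $\mathfrak S$ with $\mathcal A=\{(p,\mathfrak Sp):p\in\C^2\}$.
\end{proposition}

\begin{proof}
Let $p,q\in\C^2$ be arbitrary, and let $u\in\mathcal E(\lambda)$ have amplitudes $(p',q')$. Apply Green's formula on $\{|s|<n\}$ with $n\ge2$, and reflect the boundary term on $\{s=n\}$. This gives
\[
\langle(\LB-\lambda)U_{p,q},u\rangle=\mathfrak a_{-n}(U_{p,q},u)+\mathfrak a_{-n}(\FG U_{p,q},\FG u).
\]
By the trace theorem, the part of $u$ in $X$ contributes $O(e^{-\eta n})$ to the right side. Letting $n\to\infty$ and using Proposition \ref{prop_flux}, we obtain
\begin{equation}\label{eq_pairing}
\langle(\LB-\lambda)U_{p,q},u\rangle=iv_g\big(p\cdot\overline{p'}-q\cdot\overline{q'}\big).
\end{equation}

The bracket identifies the dual of $Y$ with $\omega L^2$. Since $C_c^\infty$ is dense in $X$, the annihilator of $(\LB-\lambda)X$ is exactly $\mathcal E(\lambda)$. This range is closed by Proposition \ref{prop_estimate}. Hence
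\begin{align*}
(p,q)\in\mathcal A
&\iff(\LB-\lambda)U_{p,q}\in(\LB-\lambda)X\\
&\iff\langle(\LB-\lambda)U_{p,q},u\rangle=0\quad\text{for all }u\in\mathcal E(\lambda)\\
&\iff p\cdot\overline{p'}=q\cdot\overline{q'}\quad\text{for all }(p',q')\in\mathcal A .
\end{align*}
So $\mathcal A$ is its own orthogonal complement for a nondegenerate Hermitian form on $\C^4$. It follows that $\dim\mathcal A=2$ and that $|p|=|q|$ on $\mathcal A$. The map $(p,q)\mapsto p$ is then a bijection from $\mathcal A$ to $\C^2$, and $p\mapsto q$ is an isometry.
\end{proof}

\subsection{Calculation of the Profiles}

We prove (i) and (ii). The reflection $\FG$ preserves $\mathcal E(\lambda)$ and $X$, and it swaps the two entries of $p$ and those of $q$. So $\mathfrak S$ commutes with this swap, and $(1,-1)$ and $(1,1)$ are eigenvectors of $\mathfrak S$. Their eigenvalues $\beta^o$ and $\beta^e$ have modulus one. Choose $u_1^{bend},u_2^{bend}\in\mathcal E(\lambda)$ with $p=(1,-1)$ and $p=(1,1)$, respectively. They are linearly independent.

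Every $w\in X$ satisfies $\|w\|_{H^1(S_n)}\le Ce^{-\eta|n|}$. By the last statement of Proposition \ref{prop_flux}, a solution with amplitudes $(p,q)$ therefore has the form \eqref{eq_mode}, with
\[
(r^L,\ell^L,r^R,\ell^R)=(p_1,\ q_1,\ \beta q_2,\ \beta^{-1}p_2).
\]
Substituting $q=\beta^op$ for $u_1^{bend}$ and $q=\beta^ep$ for $u_2^{bend}$ gives the profiles in (ii).

\subsection{Corner-Localized Modes}

The momenta of $u_\pm^E$ are real. By Proposition \ref{prop_expansion}, every $L^2$ solution therefore lies in $X$, so $\mathcal N(\lambda)$ is the full $L^2$-eigenspace of $\LB$ at $\lambda$. It contains all corner-localized modes and is finite-dimensional, which proves (iv).

Any bent-interface mode has bounded $L^2(S_n)$-norms, so it belongs to $\mathcal E(\lambda)$. Subtract from it the combination of $u_1^{bend}$ and $u_2^{bend}$ with the same $p$. The difference has $p=0$ and $q=\mathfrak Sp=0$, so it lies in $\mathcal N(\lambda)$. This space is zero if $\lambda\notin\I^{exc}$, which proves (iii).

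It remains to show that $\I^{exc}$ is finite. Fix $\lambda_0\in\I$, and take $\eta$ from Lemma \ref{lem_weight}. Let $w\in L^2$ solve $(\LB-\lambda)w=0$, where $\lambda\in\I\setminus\{\lambda_0\}$ is near $\lambda_0$. The same $\eta$ serves for $\lambda$, so $w\in X$. By self-adjointness, $w$ is $L^2$-orthogonal to $\mathcal N(\lambda_0)$. The estimate \eqref{eq_estimate} at $\lambda_0$ gives
\[
\|w\|_X\le C|\lambda-\lambda_0|\,\|w\|_Y\le C|\lambda-\lambda_0|\,\|w\|_X ,
\]
so $w=0$ once $|\lambda-\lambda_0|<1/C$. Thus $\I^{exc}$ has no accumulation point in $\I$. This completes the proof of Theorem \ref{thm_main} for compact $\I$. For other intervals, the appendix rules out accumulation at the missing endpoints. \qed

\section{Further Discussions}\label{sec_discussion}

The reflection $\FG$ has two roles in the proof. It carries statements about the left arm over to the right arm, and it diagonalizes $\mathfrak S$. The number of modes and the unitarity of $\mathfrak S$ come from Green's formula and the closed range. This is why odd and even modes need no separate treatment.

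For compact $\I$, the interface band is used only near the momenta $\kappa^\pm(\lambda)$, $\lambda\in\I$. It may merge into the bulk spectrum elsewhere, a case left open in \cite[Remark 2.10]{AQ}.

As in \cite{AQ}, bending immunity refers to the number of modes. Neither proof shows that the reflection coefficient $\frac12(\beta^e+\beta^o)$ is small.

\section{Flux and Symmetry of Straight-Interface Modes}\label{sec_straight}

\begin{proof}[Proof of Proposition \ref{prop_flux}]
The reflection $\mathcal F$ commutes with $\LE$ and reverses momenta. It preserves the normalization, because $F$ is an isometry of $\mathcal C$. It thus maps the branch through $\kappa^+$ to a branch through $-\kappa^+$ with slope $-v_g$. By Assumption \ref{asmp_modes}, this is the branch through $\kappa^-$, and $\mathcal Fu_-^E=\beta u_+^E$ with $|\beta|=1$. The last statement follows from $\mathcal F^2=1$ and $\FG=\mathcal R\mathcal F$.

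For $u,v\in\{u_+^E,u_-^E\}$, the field $a^E(\overline v\nabla u-u\nabla\overline v)$ is divergence-free and of class $W^{1,1}$ on every strip $\{|s|<n\}$. Hence $\mathfrak a_t(u,v)$ does not depend on $t$. If $u\ne v$, replacing $t$ by $t+1$ multiplies it by $e^{\pm i(\kappa^+-\kappa^-)}\ne1$, so it is zero.

Now let $u=v=e^{i\kappa s}\phi$. The derivative of a simple eigenvalue is the derivative of the quadratic form $\int_{\mathcal C}a^E|(\nabla+i\kappa\nabla s)\phi|^2$ with $\phi$ held fixed. Together with the coarea formula, this gives
\[
\partial_\kappa\lambda^E(\kappa)=2\Im\int_{S_0}a^E\,\overline u\,\nabla u\cdot\nabla s=-i\int_0^1\mathfrak a_t(u,u)\,dt=-i\,\mathfrak a_0(u,u).\qedhere
\]
\end{proof}

\section{Floquet Transform and Far-field Expansion}\label{sec_expansion}

Let $\eta$ be admissible for $\lambda$. The Floquet transform and its inverse,
\[
\hat f(\kappa):=\sum_{n\in\Z}(e^{-i\kappa s}f)(\cdot+n\bm e_1),\qquad f=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\kappa s}\hat f(\kappa)\,d\kappa,
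\]
identify $H^k$ with $L^2((-\pi,\pi);H^k(\mathcal C))$ for $k=0,2$. The periodic operator $e^{\mp\eta s}(\LE-\lambda)e^{\pm\eta s}$ has fibers $\LE_{\kappa\mp i\eta}-\lambda$. Their inverses are continuous in $\kappa\in[-\pi,\pi]$, hence uniformly bounded. Therefore
\begin{equation}\label{eq_iso}
\LE-\lambda:e^{\pm\eta s}H^2\to e^{\pm\eta s}L^2\quad\text{is an isomorphism}.
\end{equation}
Denote its inverse by $T_\pm$. If $f\in L^2$ is supported in $\{|s|\le1\}$, then $\hat f$ is entire, and
\begin{equation}\label{eq_inverse}
T_\pm f=\frac1{2\pi}\int_{-\pi\mp i\eta}^{\pi\mp i\eta}e^{i\kappa s}(\LE_\kappa-\lambda)^{-1}\hat f(\kappa)\,d\kappa .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_expansion}]
Since $u\in\omega H^2$, we have $\theta u\in e^{-\eta s}H^2$. By \eqref{eq_geometry}, the function $f:=(\LE-\lambda)(\theta u)=[\LE,\theta]u$ lies in $L^2$ and is supported in $\{|s|\le1\}$. Thus $\theta u=T_-f$.

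The integrand in \eqref{eq_inverse} is $2\pi$-periodic and meromorphic in $\kappa$, with values in $L^2(S_n)$ for every $n$. At a simple pole, the residue of $(\LE_\kappa-\lambda)^{-1}$ maps into $\ker(\LE_\kappa-\lambda)$. So the residues of the integrand are Bloch waves, and the residue theorem on $\C/2\pi\Z$ gives
\[
\theta u=T_-f=g_1+T_+f,\qquad g_1\in\mathcal W(\lambda).
\]
The function $\theta u-\theta g_1$ equals $T_+f\in e^{\eta s}H^2$ for $s\le-1$, vanishes for $s\ge0$, and lies in $H^2(\{|s|<2\})$. Hence it belongs to $X$. The same argument for $\FG u$ gives $g_2$. The remaining piece $(1-\theta-\FG\theta)u$ is supported in $\{|s|\le1\}$, so it belongs to $X$ too. This proves existence.

For the other claims, write $g\in\mathcal W(\lambda)$ as a sum of nonzero Bloch waves $g^{(j)}$ with distinct multipliers $e^{i\kappa_j}$. They satisfy
\[
\|g^{(j)}\|_{L^2(S_{-n})}=e^{n\Im\kappa_j}\|g^{(j)}\|_{L^2(S_0)} .
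\]
By inverting a Vandermonde matrix, each $g^{(j)}$ is a finite combination of the translates $g(\cdot-n\bm e_1)$, $n\ge0$. Hence $g\in L^2(\Omega_L)$ if and only if all $\Im\kappa_j<0$, which is the $L^2$ criterion. Likewise, since all $\Im\kappa_j>-\eta$, we have $g\in e^{\eta s}L^2(\Omega_L)$ only if $g=0$. This gives uniqueness.
\end{proof}

\section{The Weighted Estimate}\label{sec_estimate}

\begin{proof}[Proof of Proposition \ref{prop_estimate}]
We have $X=e^{\eta s}H^2\cap e^{-\eta s}H^2$ with equivalent norms, and similarly for $Y$. So \eqref{eq_iso} gives
\begin{equation}\label{eq_straight}
\|w\|_X\le C\|(\LE-\lambda)w\|_Y\qquad\text{for all }w\in X .
\end{equation}
We claim that
\begin{equation}\label{eq_claim}
w_n\rightharpoonup0\text{ in }X\ \text{ and }\ (\LB-\lambda)w_n\to0\text{ in }Y\quad\Longrightarrow\quad w_n\to0\text{ in }X .
\end{equation}

The open sectors $\Sigma$ and $F_\Gamma\Sigma=\{-\pi<\arg\bm x<\frac\pi3\}$ cover $\R^2\setminus\{0\}$. Choose a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ in which $\chi_0$ has compact support, while $\chi_1$ and $\chi_2$ are supported in $\Sigma$ and $F_\Gamma\Sigma$ and depend only on $\arg\bm x$ for large $|\bm x|$. The commutators
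\[
[\LB,\chi_j]w=-2a^{bend}\nabla\chi_j\cdot\nabla w-(\nabla\cdot a^{bend}\nabla\chi_j)\,w
\]
have coefficients that tend to zero at infinity. The $X$-norm controls $\omega w$ and $\omega\nabla w$ in $H^1$, so these commutators are compact from $X$ to $Y$ by Rellich's compactness theorem. Under the hypotheses of \eqref{eq_claim}, it follows that
\[
(\LB-\lambda)(\chi_jw_n)\to0\quad\text{in }Y,\qquad j=0,1,2 .
\]
By \eqref{eq_geometry}, $\LB$ acts as $\LE$ on $\chi_1w_n$ and on $\FG(\chi_2w_n)$. Both sequences therefore tend to zero in $X$, by \eqref{eq_straight}. Finally, $\chi_0w_n\to0$ in $L^2$ by compactness, and hence in $X$ by the interior elliptic estimate. This proves \eqref{eq_claim}.

The rest is a standard compactness argument. An infinite $X$-orthonormal sequence in $\mathcal N(\lambda)$ would contradict \eqref{eq_claim}, so $\dim\mathcal N(\lambda)<\infty$. If \eqref{eq_estimate} failed, there would be unit vectors $w_n\in X$, $L^2$-orthogonal to $\mathcal N(\lambda)$, with $(\LB-\lambda)w_n\to0$ in $Y$. A subsequence converges weakly. Its limit lies in $\mathcal N(\lambda)$ and is $L^2$-orthogonal to it, so the limit is zero. This again contradicts \eqref{eq_claim}.
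\end{proof}

\appendix
\section{Endpoints of a Non-closed Interval}

Let Assumption \ref{asmp_end} hold, and let $\lambda_0\notin\I$ be an endpoint of $\I$. We show that $\I^{exc}$ does not accumulate at $\lambda_0$. The group velocity may vanish there, so nearby eigenfunctions may contain slowly decaying Bloch waves. We add the coefficients of these waves as unknowns. The change of variable in Step 2 is a standard device at band edges; see, for example, \cite{BHPW}.

\medskip\noindent\textbf{Step 1: the real momenta at $\lambda_0$.}
For real $\kappa$, the point $\lambda_0$ is not in the essential spectrum of $\LE_\kappa$. To see this, write $1=\chi_+(x_2)+\chi_-(x_2)$ with smooth $\chi_\pm$ supported in $\{\pm x_2>-l\}$. On these sets $\LE_\kappa-\lambda_0$ agrees with the corresponding bulk fibers, which are invertible. The commutators $[\LE_\kappa,\chi_\pm]$ are compact from $H^2(\mathcal C)$ to $L^2(\mathcal C)$. As in the proof of \eqref{eq_claim}, there is therefore no singular Weyl sequence.

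Thus \eqref{eq_kato} applies at every point of the closed set $Z:=\{\kappa\in\R:\lambda_0\in\Spec(\LE_\kappa)\}$. At an accumulation point of $Z$, some branch $\mu_k$ is constant. So the set of accumulation points is open as well as closed. It is not all of $\R$, since $\kappa^+(\lambda)\notin Z$ when $\lambda\in\I$ and $|\lambda-\lambda_0|<d_*$. Hence it is empty: $Z$ is finite modulo $2\pi$, and no branch is constant.

\medskip\noindent\textbf{Step 2: the Bloch waves near $\lambda_0$.}
Let $k$ now index the branches at all points of $Z$ modulo $2\pi$. Write $\mu_k-\lambda_0=h_k^{m_k}$, where $h_k$ is biholomorphic near the corresponding point. As in Lemma \ref{lem_weight}, there is $\eta>0$ such that, for $\lambda$ near $\lambda_0$, the only singularities of $(\LE_\kappa-\lambda)^{-1}$ in $|\Im\kappa|\le\eta$ are the roots of the equations $\mu_k(\kappa)=\lambda$, modulo $2\pi$.

Set $\lambda(t):=\lambda_0+\epsilon t^M$, where $M$ is a common multiple of the $m_k$, and $\epsilon=\pm1$ is chosen so that $\lambda(t)\in\I$ for small $t>0$. The roots and their Bloch waves are
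\[
\kappa_j(t):=h_k^{-1}(\zeta t^{M/m_k}),\qquad u_j(t):=e^{i\kappa_j(t)s}\phi_k(\kappa_j(t)),
\]
where $j=(k,\zeta)$ and $\zeta^{m_k}=\epsilon$. They are holomorphic in $t$ near $0$. The roots are real at $t=0$, and each is a simple root of its equation for $t\ne0$. So $\eta$ is admissible for $\lambda_0$. For small $t>0$, it is regular for $\lambda(t)$, and the $u_j(t)$ form a basis of $\mathcal W(\lambda(t))$. Since $\Im\kappa_j(t)$ is real-analytic, the set $J:=\{j:\Im\kappa_j(t)<0\}$ is the same for all small $t>0$.

\medskip\noindent\textbf{Step 3: a determinant.}
Define $A(t):\C^J\times\C^J\times X\to Y$ by
\[
A(t)(c,c',w):=(\LB-\lambda(t))\Big(U\Big[\sum_{j\in J}c_ju_j(t),\sum_{j\in J}c'_ju_j(t)\Big]+w\Big).
\]
By \eqref{eq_source}, this is a holomorphic family of bounded operators near $t=0$. By Proposition \ref{prop_expansion}, for small $t>0$ we have $\lambda(t)\in\I^{exc}$ if and only if $A(t)$ is not injective.

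The operator $A(0)$ is a finite-dimensional extension of $\LB-\lambda_0:X\to Y$. By Proposition \ref{prop_estimate}, it has closed range and a finite-dimensional kernel. Let $\Pi$ be the orthogonal projection onto this kernel. Then
\[
B(t):=A(\overline t)^*A(t)+\Pi
\]
is holomorphic and invertible near $t=0$. For real $t$, the equation $A(t)z=0$ is equivalent to $z=B(t)^{-1}\Pi z$. It has a nonzero solution exactly when the holomorphic function
\[
D(t):=\det\big((1-\Pi B(t)^{-1})|_{\operatorname{ran}\Pi}\big)
\]
vanishes, with the convention $D=1$ if $\Pi=0$.

If $D$ vanished identically, the self-adjoint operator $\LB$ would have uncountably many eigenvalues, which is impossible in a separable space. Hence $D(t)\ne0$ for small $t>0$, and $\I^{exc}$ does not accumulate at $\lambda_0$. \qed

\end{document}
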